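\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ve}{\varepsilon}
\newcommand{\go}{\;\rightsquigarrow\;}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Unbounded variation for approximate solutions to the p-system]
{A short proof of unbounded variation for approximate solutions to the p-system}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bressan, Chen, Zhang and Zhu showed that, if the pressure law violates
Bakhvalov's condition, then the p-system has front tracking approximations which
stay away from vacuum and whose total variation tends to infinity. We give a short
proof of this result. The construction uses finitely many fronts at each time, all
of them weak, and involves the pressure only near one point. It rests on one
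integral identity and two applications of the intermediate value theorem.
\end{abstract}

\maketitle

\section{Introduction}

For hyperbolic conservation laws in one space variable, Glimm's interaction
estimates \cite{G} control the total variation of a solution, provided that it is
initially small. For large data such a control is known only in special cases.
A basic test case is the p-system of gas dynamics
\begin{equation}\label{ps}
v_t-u_x=0,\qquad\qquad u_t+p(v)_x=0 .
\end{equation}
Here $u$ is the velocity, $v>0$ is the reciprocal of the density, and the smooth
pressure law satisfies
\begin{equation}\label{pv}
p'(v)<0<p''(v)\qquad\text{for all } v>0 .
\end{equation}
Nishida \cite{N} obtained BV bounds for large data when $p=1/v$. Bakhvalov \cite{B}
obtained them under the condition
\begin{equation}\label{bak}
3\,p''(v)^2\;\le\;2\,p'(v)\,p'''(v)\qquad\text{for all } v>0,
\end{equation}
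which for $p=v^{-\gamma}$ means $\gamma\le 1$.

In the opposite direction, for $\gamma=3$ Bressan, Chen and Zhang \cite{BCZ} found
front tracking approximations with uniformly positive density and unbounded
variation. Examples which also respect the decay of rarefactions were later given
in \cite{BCZ2}. General pressure laws were treated by Bressan, Chen, Zhang and Zhu
\cite{BCZZ}. The purpose of this note is to give a simpler proof of their result.

\begin{theorem}
Let $p$ satisfy \eqref{pv}, and suppose that the inequality in \eqref{bak} fails at
some point $v_0>0$. Then \eqref{ps} has a front tracking approximate solution, with
BV initial data and uniformly positive density, whose total wave strength tends to
infinity as $t\to\infty$. The waves leaving each interaction have their exact
strengths, and only the speeds of the fronts are in error.

Moreover, one can arrange that $v$ stays in any prescribed neighborhood of $v_0$, and
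that each bounded time interval contains finitely many fronts and interactions.
\end{theorem}

The second paragraph is a by-product of the present proof. As in \cite{BCZ,BCZZ}, the
approximate solutions consist of shock, rarefaction and compression fronts. The
precise rules are listed in Section~\ref{s:rules}.

In \cite{BCZZ}, an infinite train of small pulses bounces between two large shocks, on
top of an asymmetric periodic pattern. A pulse gains strength when it crosses a shock
and loses strength when it is reflected. The two effects are of the same order, and
they are compared by expanding the shock curves to fourth order. We avoid this
comparison, and with it the large shocks, the periodic pattern and the expansions.
The idea is as follows.
\begin{itemize}
\item[(i)] With no help from other waves, a pulse can turn into \emph{two} pulses of
the opposite family. These are much weaker, but we need not know by how much.
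\item[(ii)] If \eqref{bak} fails, a pulse grows whenever it crosses a weak shock.
Hence some number $N$ of such shocks makes up for the loss in (i).
\item[(iii)] After the pulses have passed, each of these shocks can be turned around
and used again. This costs one pulse per shock.
\end{itemize}
A train of $M$ pulses thus becomes a train of $2M-N$ pulses of the same size, moving
the other way. If $M>N$, repetition yields unbounded growth.

Several ingredients come from earlier work. Pulses, their partial cancellation, and
the fact that they are amplified by a shock without altering it, appear in
\cite[Section~4]{BCZ} and in \cite{BCZZ}. In \cite[Section~5]{BCZ}, a pulse is moved to
the other family by breaking its compression and cancelling the resulting shock.
Pulses are also spent there to remove a large shock and rebuild it elsewhere. Those
devices served to accelerate a growth already produced by two large shocks. Here they
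are combined, through the count (i)--(iii), to produce the growth itself.

\begin{remark}
As in \cite{BCZZ}, the speeds are chosen to force a given order of interactions, and
no smallness of their errors is asserted. The Theorem says nothing about the
variation of exact entropy solutions.
\end{remark}

Section~2 describes the wave curves and Section~3 the interactions that we use.
The approximate solution is constructed in Section~4.

\section{Wave curves}

We describe a state by the pair $(u,h)$, where
\[
h(v)\doteq\int_v^{v_0}\sqrt{-p'(w)}\,dw ,
\]
and we call $h$ the \emph{level} of the state. The Riemann invariants are $u\pm h$.
Regard $v$, $p$, the sound speed $c\doteq\sqrt{-p'}$ and $\ell\doteq\ln c$ as functions
of $h$. With primes on $p$ still denoting derivatives in $v$, one has
\begin{equation}\label{der}
\frac{dv}{dh}=-\frac1c,\qquad \frac{dp}{dh}=c,\qquad
\frac{d\ell}{dh}=\frac{p''}{2c^3},\qquad
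\frac{d^2\ell}{dh^2}=-\,\frac{3(p'')^2-2p'p'''}{4c^6}.
\end{equation}
By the assumption at $v_0$, we can fix $\ve>0$, as small as we like, such that
\begin{equation}\label{conc}
\ell \text{ is defined, strictly increasing and strictly concave on }
I\doteq[-2\ve,0].
\end{equation}
All levels in this paper lie in $I$. For $a\le b$ in $I$, set
\[
F(a,b)\doteq\sqrt{\big(v(a)-v(b)\big)\big(p(v(b))-p(v(a))\big)} .
\]
This function is continuous, vanishes for $a=b$, and is strictly increasing in $b$.

As in \cite{BCZZ}, the \emph{strength} of a front is the absolute value of the jump in
$h$. We write $R_i(\sigma)$, $C_i(\sigma)$, $S_i(\sigma)$ for a rarefaction, a
compression and an entropy admissible shock of the $i$-th family with strength
$\sigma>0$. If the level on the left is $a$, then the jumps of $(u,h)$ from left to
right are (see \cite[Chapter~17]{S})
\begin{equation}\label{curves}
\begin{array}{ll@{\qquad\quad}ll}
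R_1(\sigma): & (\sigma,\,-\sigma), & R_2(\sigma): & (\sigma,\,\sigma),\\[1mm]
C_1(\sigma): & (-\sigma,\,\sigma), & C_2(\sigma): & (-\sigma,\,-\sigma),\\[1mm]
S_1(\sigma): & \big(-F(a,a+\sigma),\,\sigma\big), &
S_2(\sigma): & \big(-F(a-\sigma,a),\,-\sigma\big).
\end{array}
\end{equation}

\begin{lemma}\label{l:F}
Let $a<b$ be in $I$. Then
\begin{align}
F(a,b)&>b-a, \label{F1}\\
F(a-\sigma,b-\sigma)&>F(a,b)\qquad\text{if } \sigma>0 \text{ and } a-\sigma\in I.
\label{F2}
\end{align}
\end{lemma}

\begin{proof}
Using \eqref{der} and symmetrizing in $y,z$, we find
\[
F(a,b)^2=\int_a^b c(y)\,dy\int_a^b\frac{dz}{c(z)}
=\int_a^b\!\!\int_a^b\cosh\big(\ell(y)-\ell(z)\big)\,dy\,dz .
\]
For $y\ne z$, \eqref{conc} gives
$|\ell(y-\sigma)-\ell(z-\sigma)|>|\ell(y)-\ell(z)|$ and $\ell(y)\neq\ell(z)$.
These two facts yield \eqref{F2} and \eqref{F1}, respectively.
\end{proof}

\section{Wave interactions}

\subsection{Preliminaries}\label{s:rules}
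Our approximate solutions are piecewise constant, with fronts along polygonal lines,
and every front satisfies \eqref{curves} exactly. The speeds are free, except that
1-fronts move to the left and 2-fronts to the right, with bounded speed. Fronts change
only through the following \emph{interactions}.
\begin{itemize}
\item[(a)] A rarefaction or a compression is split into two fronts of its own kind and
family.
\item[(b)] A rarefaction and a compression of the same family and strength meet and
disappear.
\item[(c)] A 2-front and a 1-front cross, and each keeps its kind.
\item[(d)] A compression breaks. It is replaced by the entropy solution of its Riemann
problem, namely a shock of the same family and a rarefaction of the other.
\item[(e)] A rarefaction cancels a shock of the same family, leaving only the
reflected compression of the other family.
\end{itemize}
In each case, the outgoing fronts must join the same two outer states as the incoming
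ones, along the exact wave curves \eqref{curves}. This determines their strengths
(in (a), their sum), which are therefore those of the exact interaction. These are the
rules used in \cite{BCZ,BCZ2,BCZZ}; for (d) and (e), see in particular
\cite[Section~5]{BCZ} and \cite[Section~4]{BCZ2}.

We record a profile by the finite \emph{word} listing its fronts from left to right.
The next lemma allows us to forget their positions.

\begin{lemma}\label{l:speed}
Let $W_0,W_1,\dots$ be words with the same leftmost state, each obtained from the
preceding one by an interaction of one front or of two adjacent fronts. Then there is
an approximate solution on $t\ge0$ in which exactly these interactions occur, in this
order, at times tending to infinity.
\end{lemma}

\begin{proof}
Suppose that at some time the fronts of $W_j$ are at mutual distances at least $4d>0$.
Give each front a target at distance $d$, to the left for a 1-front and to the right
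for a 2-front, with two exceptions. If the next interaction involves two fronts of one
family, both take the target of the leading one. If it is a crossing, both fronts take
their midpoint as target. Move all fronts linearly to their targets, in a time at least
$1$ and so long that all speeds have modulus less than $c(0)$. The targets are ordered
like the fronts, so only the desired collision occurs.

There are at most two outgoing fronts, and never a 2-front on the left of a 1-front.
They can thus be given speeds which increase from left to right, have the correct
signs, and obey the same bound. Shortly afterwards the fronts of $W_{j+1}$ are at
distinct points, and we repeat.
\end{proof}

A word and its leftmost state determine all the other states. Adding a constant to $u$
has no effect on \eqref{curves}, so only the starting level matters. It is $0$ unless
otherwise stated. We write $W\rightsquigarrow W'$ if finitely many interactions turn
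$W$ into $W'$, with all levels remaining in $I$. Since the outer states do not change,
such a relation can be applied to a part of a longer word. The symmetry
$(x,u)\mapsto(-x,-u)$ reverses words and exchanges the two families, while preserving
levels. Hence the \emph{mirror image} of a valid relation is again valid.

The \emph{pulses} of size $\sigma$ are the words
\[
P(\sigma)\doteq R_1(\sigma)\,C_1(\sigma),\qquad\qquad
Q(\sigma)\doteq C_2(\sigma)\,R_2(\sigma).
\]
They are mirror images of each other. A pulse has the same state on both sides, and
its middle level is lower by $\sigma$. It can be \emph{trimmed} to any smaller size
$\tau>0$. Indeed, by (a) and (b),
\begin{equation}\label{trim}
P(\sigma)\go R_1(\tau)\,P(\sigma-\tau)\,C_1(\tau)\go P(\tau),
\end{equation}
and likewise $Q(\sigma)\rightsquigarrow Q(\tau)$.

\subsection{Formation and cancellation of a shock}

\begin{lemma}\label{l:break}
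Let $a<b$ be in $I$, and let $\sigma=b-a$. There exists $\delta\in(0,\sigma)$ such that
\begin{align}
C_1(\sigma)&\go S_1(\sigma-\delta)\,R_2(\delta) &&\text{starting at level } a,
\label{break}\\
R_1(\sigma)\,S_1(\sigma-\delta)&\go C_2(\delta) &&\text{starting at level } b.
\label{cancel}
\end{align}
Consequently $P(\sigma)\rightsquigarrow Q(\delta)$, starting at level $b$.
\end{lemma}

\begin{proof}
The difference $F(a,b-\delta)-(\sigma+\delta)$ is positive at $\delta=0$ by \eqref{F1},
and negative at $\delta=\sigma$. Let $\delta\in(0,\sigma)$ be a zero. The 1-shock from
level $a$ to level $b-\delta$ then has jump $J=(-\sigma-\delta,\,\sigma-\delta)$, and
\[
(-\sigma,\sigma)=J+(\delta,\delta),\qquad\qquad (\sigma,-\sigma)+J=(-\delta,-\delta).
\]
By \eqref{curves}, this shows that \eqref{break} and \eqref{cancel} are interactions of
types (d) and (e). Applied in this order, they turn $P(\sigma)$ into $Q(\delta)$.
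\end{proof}

\subsection{Head-on interactions}
The jump across a rarefaction or a compression does not depend on the level. Hence two
such fronts of opposite families cross with no change in strength. The crossing of a
shock is the only place where the failure of \eqref{bak} is used.

\begin{lemma}\label{l:amp}
Let $S$ be a 1-shock from level $a$ to level $b$, where $-\ve\le a<b\le0$. There is a
continuous function $\varphi$ on $(0,\ve]$, with $\varphi(\sigma)>\sigma$, such that
\[
Q(\sigma)\,S\go S\,Q(\varphi(\sigma))\qquad\text{starting at level } a .
\]
\end{lemma}

\begin{proof}
For $\sigma\le\tau\le\sigma+b-a$, consider the equation
\begin{equation}\label{tau}
F(a-\sigma,\,b-\tau)=F(a,b)+\tau-\sigma .
\end{equation}
At $\tau=\sigma$ the left side is the larger one, by \eqref{F2}. At $\tau=\sigma+b-a$
it is zero, while the right side is positive. The difference of the two sides is
continuous in $(\sigma,\tau)$ and strictly decreasing in $\tau$. Hence there is a
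unique root $\tau=\varphi(\sigma)$, which lies strictly between these endpoints and
depends continuously on $\sigma$.

Let $U,V$ be the left and right states of $S$, and set $U'=U-(\sigma,\sigma)$,
$V'=V-(\tau,\tau)$. Their levels satisfy $-2\ve\le a-\sigma<b-\tau<0$, and by
\eqref{tau} a 1-shock joins $U'$ to $V'$. Therefore, as the shock crosses first the
rarefaction and then the compression, the list of states changes as follows:
\[
(U,U',U,V)\go(U,U',V',V)\go(U,V,V',V).
\]
The last list is the word $S\,Q(\tau)$.
\end{proof}

\section{Front tracking approximations with unbounded variation}

All words in this section begin and end at level $0$. We write $W^m$ for $m$
consecutive copies of $W$.

\subsection{Doubling the pulses and reversing the shocks}

\begin{lemma}\label{l:double}
There exists $\eta\in(0,\ve)$ such that $P(\ve)\rightsquigarrow Q(\eta)^2$.
\end{lemma}

\begin{proof}
Split both fronts in half, and apply Lemma~\ref{l:break} to the inner pulse. Let the
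resulting pulse cross the remaining compression, and apply Lemma~\ref{l:break} to the
outer pulse. For some $\delta_1,\delta_2\in(0,\ve/2)$, this gives
\begin{align*}
P(\ve)&\go R_1(\tfrac\ve2)\,P(\tfrac\ve2)\,C_1(\tfrac\ve2)
\go R_1(\tfrac\ve2)\,Q(\delta_1)\,C_1(\tfrac\ve2)\\
&\go P(\tfrac\ve2)\,Q(\delta_1)\go Q(\delta_2)\,Q(\delta_1).
\end{align*}
It remains to trim to the size $\eta\doteq\min\{\delta_1,\delta_2\}$.
\end{proof}

Fix this $\eta$, and let $\delta\in(0,\eta)$ be given by Lemma~\ref{l:break} with
$a=-\eta$, $b=0$. Define
\[
A\doteq R_1(\eta)\,S_1(\eta-\delta)\,C_1(\delta),\qquad\qquad
B\doteq C_2(\delta)\,S_2(\eta-\delta)\,R_2(\eta).
\]
The levels in $A$ are $0,-\eta,-\delta,0$, and $B$ is the mirror image of $A$. Let
$\varphi$ be the function which Lemma~\ref{l:amp} associates with the shock in $A$.

\begin{lemma}\label{l:AB}
One has
\begin{align}
Q(\sigma)\,A&\go A\,Q(\varphi(\sigma))\qquad\text{for } 0<\sigma\le\ve, \label{QA}\\
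A\,Q(\eta)&\go B. \label{AB}
\end{align}
\end{lemma}

\begin{proof}
The pulse keeps its size when it crosses $R_1(\eta)$ and $C_1(\delta)$, and
Lemma~\ref{l:amp} applies at the shock. All levels stay in
$[-\eta-\sigma,0]\subset I$. This proves \eqref{QA}.

For \eqref{AB}, use first \eqref{cancel}, then the mirror image of \eqref{break}, and
finally (b):
\begin{align*}
A\,Q(\eta)&\go C_2(\delta)\,C_1(\delta)\,C_2(\eta)\,R_2(\eta)\\
&\go C_2(\delta)\,C_1(\delta)\,R_1(\delta)\,S_2(\eta-\delta)\,R_2(\eta)\go B.
\qedhere
\end{align*}
\end{proof}

\subsection{Proof of the Theorem}
The continuous function $\varphi(\sigma)-\sigma$ has a positive minimum on
$[\eta,\ve]$. Hence there are an integer $N\ge1$ and numbers
\[
\eta=\sigma_0<\sigma_1<\dots<\sigma_N=\ve
\qquad\text{with}\qquad \sigma_{k+1}\le\varphi(\sigma_k)\quad(0\le k<N).
\]
Let $m\ge1$ pulses of size $\sigma_k$ cross a block $A$, one after the other. Trim the
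leftmost one to size $\eta$ and the others to size $\sigma_{k+1}$. By
Lemma~\ref{l:AB},
\begin{equation}\label{step}
Q(\sigma_k)^m\,A\go A\,Q(\eta)\,Q(\sigma_{k+1})^{m-1}\go B\,Q(\sigma_{k+1})^{m-1}.
\end{equation}
Now let $M>N$. Applying Lemma~\ref{l:double} to each pulse in turn, and then
\eqref{step} for $k=0,\dots,N-1$, we obtain
\begin{equation}\label{right}
P(\ve)^M A^N\go Q(\eta)^{2M}A^N\go B^N Q(\ve)^{2M-N}.
\end{equation}
The mirror image of this relation is
\begin{equation}\label{left}
B^N Q(\ve)^M\go P(\ve)^{2M-N}A^N .
\end{equation}

Take $P(\ve)^{N+1}A^N$ as initial profile, and perform \eqref{right} and \eqref{left}
alternately. Since $2(N+2^n)-N=N+2^{n+1}$, the number of pulses after $n$ rounds is
$N+2^n$, and the process never stops. Each round consists of finitely many
interactions. By Lemma~\ref{l:speed}, the whole sequence is realized by an approximate
solution defined for all $t\ge0$, with finitely many fronts and interactions in each
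bounded time interval.

All levels lie in $I$. Therefore $v_0\le v\le v(-2\ve)$, so the density is uniformly
positive, and $v$ is as close to $v_0$ as we wish if $\ve$ is small.

Finally, the pulses are handled one at a time. Throughout a round that begins with $M$
pulses, at least $M-1$ complete pulses of size at least $\eta$ are therefore present.
Hence, at all times after the first $n$ rounds, the total strength of the waves is at
least
\[
2\eta\,(N+2^n-1)\;\ge\;2^{n+1}\eta .
\]
It thus tends to infinity as $t\to\infty$. \qed

\end{document}
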